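\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\medskip\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\step}[1]{\medskip\noindent{\sl Step #1:}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sL}{{\cal L}}
\newcommand{\sM}{{\cal M}}
\newcommand{\sD}{{\cal D}}
\newcommand{\sG}{{\cal G}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{A short proof of uniqueness for stable-like processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
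\maketitle

\begin{abstract}
\noindent For $\al\in(0,2)$ let $\sL$ be the integral operator with jump kernel
$A(x,h)/|h|^{d+\al}$. Bass and Tang proved that the martingale problem for
$\sL$ is well posed if $A$ is bounded above and below and satisfies a weak
continuity condition in $x$. We give a short proof of their theorem, the same
for all $\al$, whose main tools are the theorems of Plancherel and
Hahn--Banach.
\end{abstract}

\section{Introduction}\label{s:intro}

Stable-like processes arise from stable processes by letting the rate of each
jump depend, within fixed bounds, on the point from which it is made. Fix
$\al\in(0,2)$ and $d\ge1$. Put
$$D_hf(x)=f(x+h)-f(x)-1_{(\al\ge1)}1_{(|h|\le1)}\nabla f(x)\cdot h,$$
and for a Borel function $A$ define
\begin{equation}\label{e:L}
\sL f(x)=\int D_hf(x)\,k(x,h)\,dh,\qquad k(x,h)=\frac{A(x,h)}{|h|^{d+\al}}.
\end{equation}
The domain is $C^2_b$, the bounded $C^2$ functions on $\R^d$ with bounded first
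and second derivatives.

Let $X$ be the coordinate process on the Skorokhod space of $\R^d$-valued
paths. A probability $\P$ on this space solves the martingale problem for $\sL$
with initial law $\nu$ if $X_0$ has law $\nu$ and
$$f(X_t)-f(X_0)-\int_0^t\sL f(X_s)\,ds$$
is a $\P$-martingale for all $f\in C^2_b$. By right continuity it does not
matter whether one uses the natural filtration or its right continuous version.
The problem is well posed if it has exactly one solution for every $\nu$.

Write $\psi_\eta(s)=(1+\log^+(1/s))^{1+\eta}$. The hypothesis of Bass and Tang
\cite{BT} is the following.

\begin{assumption}\label{a:main}
(a) $A$ takes its values in an interval $[c_1,c_2]\subset(0,\infty)$.

(b) For some $\eta>0$, all $y\in\R^d$, and all $b>0$,
$$\lim_{x\to y}\ \sup_{0<|h|\le b}\psi_\eta(|h|)\,|A(x,h)-A(y,h)|=0.$$
\end{assumption}

We give a new proof of their main result, \cite[Theorem 1.2]{BT}.

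\begin{theorem}\label{t:main}
Under Assumption \ref{a:main} the martingale problem for $\sL$ is well posed.
In particular it has exactly one solution started at each point of $\R^d$.
\end{theorem}

The proof in \cite{BT} is a perturbation argument in $L^2$, and most of it is
spent on two difficulties. The first is to bound the resolvent of an arbitrary
solution in $L^2$. For this the solution is represented by a stochastic
equation driven by a specially constructed Poisson point process, and then
approximated. The second is that $L^2$ sees only almost every starting point.
This is overcome by selecting strong Markov families and appealing to the
H\"older estimates of \cite{BL}.

Other work on such operators relies on finer estimates. Komatsu \cite{Ko}
perturbs a stable generator whose kernel is smooth away from the origin, and
Jin \cite{Ji} treats perturbations of lower order by heat kernel bounds. The
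papers \cite{MP,CZ,CKP} use $L^p$ regularity theory and ask for H\"older
continuity of the kernel in $x$. For $\al=1$ with a merely continuous drift,
which is close to a special case of Theorem \ref{t:main} (see Remark
\ref{r:drift}), the proof in \cite{CMP} uses singular integrals.

Our proof needs no stochastic calculus, Markov selection, H\"older estimates,
heat kernel bounds, or singular integrals. We quote only basic facts on L\'evy
processes and three general theorems on martingale problems from \cite{EK}. The
first difficulty is removed by mollifying a positive measure. For the second,
note that among the jumps of $X$ are some that occur at a constant rate of order
$r^{-\al}$ and have a smooth density of width $r$. Just after the first of
these the process has an $L^2$ density, so the $L^2$ theory applies from then
on. If $r$ is small, this jump comes early and the density is nearly the same
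for all solutions. We never have to construct the jump, because the
decomposition it suggests follows from the Hahn--Banach theorem.

Several ingredients are borrowed. Perturbation and localization go back to
Stroock and Varadhan \cite{SV}. The Plancherel bound of Proposition
\ref{p:L2}, which we reprove, and its use in a contraction argument are from
\cite{BT}. Mollifying the resolvent measure is an idea of Krylov; see
\cite[Chapter VI]{Ba}, and \cite{CMP} for jump processes. Separating off jumps
of finite rate is familiar from Meyer \cite{Me}, and such jumps are used for
total variation bounds in \cite{SW}. The convexity inequality in Section
\ref{s:split} is a form of Kato's inequality \cite{Ka}; a similar one appears in
the proof of Echeverr\'{\i}a's theorem \cite[Section 4.9]{EK}. What we have not
seen elsewhere is the passage from $L^2$ initial laws to every starting point by
Propositions \ref{p:split} and \ref{p:point}.

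Section \ref{s:est} contains three estimates and Section \ref{s:split} the
decomposition. The proof of Theorem \ref{t:main} occupies Section \ref{s:eu}.

\section{Estimates}\label{s:est}

Assumption \ref{a:main} is in force from now on. A subscript $c$ on a function
space indicates compact support, and $\norm{\nabla^jf}_\infty$ is the supremum
of the absolute values of the $j$th derivatives of $f$ along unit vectors.
Measures are finite and nonnegative. We write $\mu(f)=\int f\,d\mu$, use
$\norm{\cdot}$ for total variation, and identify an absolutely continuous
measure with its density. The letter $c$ stands for constants that may differ
at each occurrence. Set
$$m(h)=1\wedge|h|^\al .$$

\begin{proposition}\label{p:taylor}
Let $0<r\le1$ and let $f$ be a real or complex $C^2$ function with
$\norm{\nabla^jf}_\infty\le r^{-j}$ for $j=0,1,2$. Then
$|D_hf|\le 2r^{-\al}m(h)$.
\end{proposition}

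\pf If $|h|>1$, then $|D_hf|\le2$. If $|h|\le1$, put $s=|h|/r$. Taylor's theorem
bounds $|D_hf|$ by $2\wedge s$ when $\al<1$ and by $(2s)\wedge s^2$ when
$\al\ge1$. In both cases the bound is at most $2s^\al$.
\qed

We recall some standard facts; see \cite[Sections 8 and 31]{Sa}. If
$0\le J(h)\le c_2|h|^{-d-\al}$, then $\sM f=\int D_hf\,J(h)\,dh$ is the generator
of a L\'evy process. Its resolvent $R_\lam$ is convolution with a measure of
mass $1/\lam$, and has Fourier multiplier $1/(\lam+\Psi(\xi))$, where
${\rm Re}\,\Psi(\xi)=\int(1-\cos(\xi\cdot h))J(h)\,dh$. For $g\in C^\infty_c$ we
have $R_\lam g\in C^2_b$ and
\begin{equation}\label{e:levy}
(\lam-\sM)R_\lam g=g,\qquad
\lam\norm{\nabla^jR_\lam g}_\infty\le\norm{\nabla^jg}_\infty,\qquad
\lam\norm{R_\lam g}_2\le\norm{g}_2 .
\end{equation}

\begin{proposition}\label{p:L2}
There exists $c_3=c_3(d,\al,c_1)>0$ such that if also
$J(h)\ge c_1|h|^{-d-\al}$, then
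$$\norm{D_hR_\lam g}_2\le c_3\,m(h)\norm{g}_2,\qquad
\lam\ge1,\quad g\in C^\infty_c.$$
\end{proposition}

\pf By scaling and rotation invariance,
$${\rm Re}\,\Psi(\xi)\ge c_1\int\frac{1-\cos(\xi\cdot h)}{|h|^{d+\al}}\,dh
=c|\xi|^\al ,$$
so $|\lam+\Psi(\xi)|\ge1+c|\xi|^\al$. Proposition \ref{p:taylor}, applied to
$f(x)=e^{i\xi\cdot x}$ with $r=1/(1\vee|\xi|)$, bounds the multiplier of $D_h$
by $2(1\vee|\xi|)^\al m(h)$. Now use Plancherel's theorem.
\qed

The weight $\psi_\eta$ enters only through the next estimate. The supremum in it
is measurable in $h$ because $k$ is continuous in $x$.

\begin{proposition}\label{p:osc}
For each $y\in\R^d$,
$$\lim_{\rho\to0}\int m(h)\sup_{|x-y|\le\rho}|k(x,h)-k(y,h)|\,dh=0.$$
\end{proposition}

\pf Let $b\ge1$. By Assumption \ref{a:main} the integral is at most
$$\eps_b(\rho)\int_{|h|\le b}\frac{dh}{\psi_\eta(|h|)|h|^d}
+c_2\int_{|h|>b}\frac{dh}{|h|^{d+\al}},$$
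where $\eps_b(\rho)\to0$ as $\rho\to0$. The first of these integrals is finite
since $\eta>0$. Let $\rho\to0$ and then $b\to\infty$.
\qed

\section{Splitting}\label{s:split}

Fix $\lam\ge1$.

\begin{definition}\label{d:green}
{\rm A measure $\mu$ is a {\it Green measure} for the measure $\nu$ if
\begin{equation}\label{e:green}
\mu(\lam f-\sL f)=\nu(f),\qquad f\in C^2_b.
\end{equation}}
\end{definition}

Taking $f=1$ shows that $\lam\norm{\mu}=\norm{\nu}$. If $\P$ solves the
martingale problem with initial law $\nu$, then
\begin{equation}\label{e:occ}
\mu(g)=\E\int_0^\infty e^{-\lam t}g(X_t)\,dt
\end{equation}
is a Green measure for $\nu$. To see this, integrate
$\E f(X_t)=\nu(f)+\int_0^t\E\,\sL f(X_s)\,ds$ against $\lam e^{-\lam t}\,dt$.

Choose an even $C^\infty$ probability density $\phi$ supported in the unit
ball. For $0<r\le1$ let
$$\phi_r(h)=r^{-d}\phi(h/r),\qquad \kappa=c_1r^{-\al}/\norm{\phi}_\infty .$$
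Then $\kappa\phi_r(h)\le c_1|h|^{-d-\al}$, so the kernel
$k(x,h)-\kappa\phi_r(h)$ lies between $0$ and $c_2|h|^{-d-\al}$. Let $\sL_r$ be
the operator \eqref{e:L} with this kernel in place of $k$. Since $\phi$ is even,
$\sL_rf=\sL f-\kappa(\phi_r*f-f)$. Define
\begin{equation}\label{e:H}
Hf=(\lam+\kappa)f-\sL_rf=\lam f-\sL f+\kappa\,\phi_r*f .
\end{equation}
The measure $\mu'$ below should be thought of as the part of \eqref{e:occ}
accumulated before the first of the jumps with intensity $\kappa\phi_r$.

\begin{proposition}\label{p:split}
Let $\mu$ be a Green measure for the point mass $\delta_y$, and let $0<r\le1$.
There is a measure $\mu'\le\mu$ such that
\begin{equation}\label{e:killed}
\mu'(Hf)=f(y),\qquad f\in C^2_b.
\end{equation}
It has mass $1/(\lam+\kappa)$, and $\mu-\mu'$ is a Green measure for
$\kappa\,\phi_r*\mu'\in L^1\cap L^2$.
\end{proposition}

\pf Let $\Phi$ be a convex $C^2$ function on $\R$ that vanishes on
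$(-\infty,0]$ and has $0\le\Phi'\le1$. Convexity gives $\Phi(f)\le\Phi'(f)f$ and
$D_h(\Phi(f))\ge\Phi'(f)D_hf$. Since $\Phi\ge0$ and the kernel of $\sL_r$ is
nonnegative, \eqref{e:H} yields
$$(\lam-\sL)\Phi(f)\le H(\Phi(f))\le\Phi'(f)Hf\le(Hf)^+ .$$
Apply \eqref{e:green} to $\Phi(f)\in C^2_b$ and let $\Phi(t)$ tend to $t^+$. We
obtain
$$f(y)\le\mu\big((Hf)^+\big),\qquad f\in C^2_b .$$
The same holds for $-f$, so $f(y)=0$ whenever $Hf=0$ $\mu$-a.e. Thus
$Hf\mapsto f(y)$ is a well defined linear functional on a subspace of
$L^1(\mu)$, dominated by the sublinear functional $g\mapsto\mu(g^+)$. By the
Hahn--Banach theorem it extends to a linear functional $\ell$ on $L^1(\mu)$ with
$-\mu(g^-)\le\ell(g)\le\mu(g^+)$. Hence $\ell(g)=\int g\theta\,d\mu$ with
$0\le\theta\le1$, and $d\mu'=\theta\,d\mu$ satisfies \eqref{e:killed}.

Taking $f=1$ gives the mass of $\mu'$. Finally, by \eqref{e:green},
\eqref{e:H}, and \eqref{e:killed},
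$$(\mu-\mu')(\lam f-\sL f)=\kappa\,\mu'(\phi_r*f)
=\int f\,(\kappa\,\phi_r*\mu')\,dx,$$
and $\phi_r*\mu'$ is bounded and integrable.
\qed

\section{Existence and uniqueness}\label{s:eu}

We use the following general results from \cite{EK}. In them $\sG$ and $\sG_i$
are linear operators from $C^2_b$ to the bounded continuous functions.

\begin{description}
\item{(A)} (Theorems 4.5.4 and 4.3.8.) Suppose that for $f\in C^2_c$ the
function $\sG f$ vanishes at infinity, and $\sG f(x)\le0$ whenever
$f(x)=\sup f\ge0$. Suppose also that there are $f_n\in C^2_c$ with $f_n\to1$ and
$\sG f_n\to0$ boundedly and pointwise. Then for every initial law the martingale
problem for $\sG$ with test functions in $C^2_c$ has a solution.

\item{(B)} (Theorem 4.4.2 and Corollary 4.4.3.) If any two solutions for $\sG$
with a common initial law have the same one-dimensional distributions, then there
is at most one solution for each initial law.

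\item{(C)} (Theorems 4.6.1 and 4.6.2.) Suppose the martingale problem for $\sG$
has a solution for every initial law. Let $U_1,U_2,\ldots$ be an open cover of
$\R^d$. If for each $i$ the problem for $\sG_i$ is well posed and
$\sG_if=\sG f$ on $U_i$ for all $f$, then the problem for $\sG$ is well posed.
\end{description}

For $f\in C^2_b$ the function $\sL f$ is bounded, and it is continuous by
dominated convergence. Let $\sD$ be a countable subset of $C^2_c$ that is dense
in it for the $C^2_b$ norm. Cutting off at large $|x|$, we see that each
$f\in C^2_b$ is the limit of a sequence $f_n\in\sD$, boundedly and pointwise
together with two derivatives. By dominated convergence again,
\begin{equation}\label{e:bp}
f_n\to f\quad\mbox{and}\quad\sL f_n\to\sL f\qquad\mbox{boundedly and pointwise.}
\end{equation}

\begin{theorem}\label{t:exist}
The martingale problem for $\sL$ has a solution for every initial law.
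Consequently every measure has a Green measure.
\end{theorem}

\pf Let $f\in C^2_c$. Off the support of $f$ we have
$\sL f(x)=\int f(x+h)k(x,h)\,dh$, which tends to $0$ at infinity. At a maximum
of $f$ we have $D_hf\le0$ for all $h$. Together with \eqref{e:bp} for $f=1$,
this verifies the hypotheses of (A). By \eqref{e:bp} the martingale property
extends to all of $C^2_b$. The last assertion follows from \eqref{e:occ} after
normalizing.
\qed

For uniqueness we first add a hypothesis that will be removed at the end.

\begin{assumption}\label{a:small}
For some $x_0$, the function $n(h)=\sup_{x}|k(x,h)-k(x_0,h)|$ satisfies
$c_3\int m(h)n(h)\,dh\le\frac12$.
\end{assumption}

\begin{proposition}\label{p:dens}
Suppose Assumption \ref{a:small} holds. If $\mu_1,\mu_2$ are Green measures for
$\nu_1,\nu_2\in L^1\cap L^2$, then
$$\lam\norm{\mu_1-\mu_2}\le\norm{\nu_1-\nu_2}.$$
\end{proposition}

\pf Let $\sM$ be the L\'evy generator with kernel $J(h)=k(x_0,h)$ and $R_\lam$
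its resolvent. For $g\in C^\infty_c$ put
$$Bg=(\sL-\sM)R_\lam g,\qquad Tg=\int|D_hR_\lam g|\,n(h)\,dh .$$
Then $|Bg|\le Tg$, and $\norm{Tg}_2\le\frac12\norm{g}_2$ by Minkowski's
inequality and Proposition \ref{p:L2}. If $\mu$ is a Green measure for
$\nu\in L^1\cap L^2$, then \eqref{e:green} with $f=R_\lam g$ reads
\begin{equation}\label{e:pert}
\mu(g)=\nu(R_\lam g)+\mu(Bg).
\end{equation}

\step{1} We show $\mu\in L^2$. Let $u_r=\phi_r*\mu$, which is in $L^2$. Since
$D_hR_\lam$ commutes with convolutions, $T(\phi_r*g)\le\phi_r*Tg$. Replace $g$
by $\phi_r*g$ in \eqref{e:pert}. Because $\mu$ is nonnegative,
$$\Big|\int gu_r\,dx\Big|\le\norm{\nu}_2\norm{g}_2+\int u_r\,Tg\,dx
\le\big(\norm{\nu}_2+\tfrac12\norm{u_r}_2\big)\norm{g}_2 .$$
Taking the supremum over $g$ gives $\norm{u_r}_2\le2\norm{\nu}_2$. Letting
$r\to0$, we get $|\mu(g)|\le2\norm{\nu}_2\norm{g}_2$, so $\mu\in L^2$.

\step{2} If $w$ is the difference of two Green measures for $\nu$, then
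$w\in L^2$, and by \eqref{e:pert}
$$\Big|\int gw\,dx\Big|=\Big|\int w\,Bg\,dx\Big|
\le\tfrac12\norm{w}_2\norm{g}_2 .$$
Hence $w=0$, that is, $\nu$ has only one Green measure.

\step{3} By Theorem \ref{t:exist} there are Green measures $\sigma_\pm$ for
$(\nu_1-\nu_2)^\pm$. Both $\mu_1+\sigma_-$ and $\mu_2+\sigma_+$ are Green
measures for $\nu_1\vee\nu_2$, so they are equal by Step 2. Therefore
$\lam\norm{\mu_1-\mu_2}\le\lam\norm{\sigma_+}+\lam\norm{\sigma_-}
=\norm{\nu_1-\nu_2}$.
\qed

\begin{proposition}\label{p:point}
Suppose Assumption \ref{a:small} holds. For each $y\in\R^d$ there is only one
Green measure for $\delta_y$.
\end{proposition}

\pf Let $\mu_1,\mu_2$ be Green measures for $\delta_y$. Given $r$, take $\mu_i'$
from Proposition \ref{p:split} and set $\nu_i=\kappa\,\phi_r*\mu_i'$. Proposition
\ref{p:dens} applies to the measures $\mu_i-\mu_i'$, so
$$\norm{\mu_1-\mu_2}\le\frac{2}{\lam+\kappa}+\frac1\lam\norm{\nu_1-\nu_2}.$$
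The left side does not depend on $r$, and $\kappa\to\infty$ as $r\to0$. It thus
suffices to prove that $\norm{\nu_1-\nu_2}\to0$. The constants below are
independent of $r$. Let
$$\omega(x)=\int m(h)\,|k(x,h)-k(y,h)|\,dh .$$

\step{1} We bound $\norm{\nu_1-\nu_2}$ in terms of $\omega$. Let $\sM_r$ be the
L\'evy generator with kernel $k(y,h)-\kappa\phi_r(h)$. For $g\in C^\infty_c$ with
$|g|\le1$, let $f$ be the resolvent of $\sM_r$ at $\lam+\kappa$ applied to
$\kappa\,\phi_r*g$. By \eqref{e:levy},
$$Hf=\kappa\,\phi_r*g-(\sL_r-\sM_r)f,\qquad
\norm{\nabla^jf}_\infty\le\norm{\nabla^j(\phi_r*g)}_\infty\le cr^{-j}$$
for $j=0,1,2$. The kernel of $\sL_r-\sM_r$ is $k(x,h)-k(y,h)$ and
$r^{-\al}=c\kappa$, so Proposition \ref{p:taylor} gives
$|(\sL_r-\sM_r)f|\le c\kappa\omega$. Then \eqref{e:killed} shows that
$$|\nu_i(g)-f(y)|\le c\kappa\,\mu_i'(\omega),\qquad i=1,2.$$
The number $f(y)$ does not depend on $i$. Subtracting and taking the supremum
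over $g$,
$$\norm{\nu_1-\nu_2}\le c\kappa\,\mu_1'(\omega)+c\kappa\,\mu_2'(\omega).$$

\step{2} We show $\kappa\,\mu_i'(\omega)\to0$. Let $v(x)=1-e^{-|x-y|^2}$. Then
$v(y)=0$, and $|\sL_rv|\le c$ because the kernel of $\sL_r$ lies between $0$ and
$c_2|h|^{-d-\al}$. By \eqref{e:killed},
$$(\lam+\kappa)\,\mu_i'(v)=\mu_i'(\sL_rv)\le\frac{c}{\lam+\kappa}.$$
The function $\omega$ is bounded by Assumption \ref{a:small}, and
$\omega(x)\to0$ as $x\to y$ by Proposition \ref{p:osc}. So for each $\eps>0$
there is $N$ with $\omega\le\eps+Nv$. Hence
$\kappa\,\mu_i'(\omega)\le\eps+cN/\kappa$. Let $r\to0$ and then $\eps\to0$.
\qed

\noindent{\bf Proof of Theorem \ref{t:main}:} Existence is Theorem
\ref{t:exist}. For uniqueness, suppose first that Assumption \ref{a:small}
holds. Let $\P$ be a solution with initial law $\nu$, let $\lam\ge1$, and define
$\mu_y$ by \eqref{e:occ}, using a regular conditional probability for $\P$ given
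$X_0=y$. Conditioning the martingale identity on $X_0$ shows that, for
$\nu$-almost every $y$,
$$\mu_y(\lam f-\sL f)=f(y)$$
for all $f$ in the countable set $\sD$. By \eqref{e:bp} this extends to
$C^2_b$, so $\mu_y$ is the unique Green measure for $\delta_y$ given by
Proposition \ref{p:point}. It follows that
$$\int_0^\infty e^{-\lam t}\,\E g(X_t)\,dt=\int\mu_y(g)\,\nu(dy)$$
is the same for all solutions with initial law $\nu$. For bounded continuous $g$
the function $t\mapsto\E g(X_t)$ is right continuous, so it is determined by its
Laplace transform on $[1,\infty)$. Now (B) shows that the problem is well posed.

In the general case fix $x_0$. Let $\pi(x)$ be the point nearest to $x$ in the
closed ball of radius $\rho$ about $x_0$, and set
$\widetilde A(x,h)=A(\pi(x),h)$. Since $\pi$ is continuous, $\widetilde A$
satisfies Assumption \ref{a:main} with the same $c_1,c_2$. By Proposition
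\ref{p:osc} it satisfies Assumption \ref{a:small} if $\rho$ is small. The
martingale problem for the corresponding operator $\widetilde\sL$ is therefore
well posed, and $\widetilde\sL f=\sL f$ on the ball. The interiors of countably
many such balls cover $\R^d$, and (C) finishes the proof.
\qed

\begin{remark}\label{r:drift}
{\rm No symmetry or cancellation in $h$ was used. For example, let $\al=1$ and
$A(x,h)=1+1_{(1/2<|h|\le1)}\,a(x)\cdot h$, where $a:\R^d\to\R^d$ is continuous
and $|a|\le\frac12$. Up to an operator that is bounded in the supremum norm,
$\sL$ is then the generator of a Cauchy process plus the drift
$-c\,a(x)\cdot\nabla$, which has the same order.}
\end{remark}

\begin{remark}\label{r:psi}
{\rm The proof is unchanged if $\psi_\eta$ is replaced by any Borel function
$\psi\ge1$ with $\int_0^1(s\psi(s))^{-1}\,ds<\infty$. It does not settle the
question, raised in \cite{BT}, of whether the weight can be dropped altogether.}
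\end{remark}

\end{document}
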